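\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent{\it Proof of Claim: }}{\hspace*{\fill}$\diamond$\par\medskip}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\eps}{\varepsilon}

\title{A Tight $6/5$ Bound for Cubic Bipartite TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\DontPrintSemicolon
\SetAlCapSkip{8pt}

\begin{abstract}
We give a polynomial-time algorithm that finds, in any connected simple cubic bipartite graph with $n\ge 10$ nodes, a 2-factor with at most $n/10$ cycles, and hence a traveling salesman tour of length at most $n+2\lfloor n/10\rfloor-2$. This lowers the best approximation guarantee for these graphs from $5/4$, due to van Zuylen, to $6/5$. The bound on the tour length is attained for every even $n\ge 10$.
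\end{abstract}

\section{Introduction}

The traveling salesman problem (TSP) asks for a shortest tour through a given set of cities. For metric distances, the algorithm of Christofides~\cite{Chr} and Serdyukov~\cite{Ser} has approximation guarantee $\frac32$, and it took more than forty years before Karlin, Klein and Oveis Gharan~\cite{KKO} lowered this by a very small constant.

More is known about the graph-TSP, in which the distances are shortest-path distances in a connected unweighted graph. Building on work of M\"omke and Svensson~\cite{MS}, Seb\H{o} and Vygen~\cite{SV} obtained a guarantee of $\frac75$, and a recent preprint of Gupta, Sohrabi and Tun\c{c}el~\cite{GST} gives $\frac{89}{64}$.

Cubic graphs have served as a test case for this problem since the work of Gamarnik, Lewenstein and Sviridenko~\cite{GLS}. For simple 2-connected cubic graphs with $n$ nodes, Boyd, Sitters, van der Ster and Stougie~\cite{BSSS} find a tour of length at most $\frac43n$. The coefficient was brought slightly below $\frac43$ by Correa, Larr\'e and Soto~\cite{CLS} and van Zuylen~\cite{vZ}, to $1.3$ by Candr\'akov\'a and Lukot'ka~\cite{CL}, to $\frac97$ by Dvo\v{r}\'ak, Kr\'al' and Mohar~\cite{DKM}, and finally to $\frac54$ by Wigal, Yoo and Yu~\cite{WYY}. Examples in~\cite{DKM,LM} show that $\frac54$ is the correct coefficient for this class.

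For cubic bipartite graphs, a gap has remained. Karp and Ravi~\cite{KR} find a tour of length at most $\frac97n$, and van Zuylen~\cite{vZ} finds one of length at most $\frac54n-2$. To our knowledge the latter is still the best bound, so that since~\cite{WYY} no better coefficient has been known for bipartite graphs than for non-bipartite ones. In the other direction, Lukot'ka and Maz\'ak~\cite{LM} construct cubic bipartite graphs in which every tour has length at least $\frac65n-O(1)$.

We close this gap. For a connected simple cubic bipartite graph with $n\ge10$ nodes, we show how to find a tour of length at most $n+2\lfloor n/10\rfloor-2\le\frac65n-2$. A small variation of the construction in~\cite{LM} shows that this is the exact worst-case value for every even $n\ge10$. An approximation guarantee below $\frac65$ would therefore need a stronger lower bound on the optimum than $n$.

Our starting point is the method of van Zuylen~\cite{vZ}. She takes two 2-factors that together contain all edges, improves the second by switching it along cycles of the first, and shows by a charging argument that one of them has at most $n/8$ cycles. We add three ingredients. First, we switch both 2-factors. Second, a cycle that pays for short cycles may be reimbursed by another cycle, and such chains of payments can be arbitrarily long. Third, a cycle that cannot be reimbursed turns out to contain an improving move of a more general kind. These moves may destroy the property that the two 2-factors contain all edges, so we make them in one final round.

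Section~\ref{sec:bip} contains the algorithm and its analysis, and Section~\ref{sec:tight} contains the matching examples.

\section{The Graph-TSP on Cubic Bipartite Graphs}\label{sec:bip}

Let $G=(V,E)$ be a connected cubic bipartite graph with $n$ nodes. We call the nodes in its two classes black and white. A 2-factor is a set $F\subseteq E$ that has exactly two edges at every node, and $c(F)$ denotes its number of cycles. We can connect these cycles by adding two copies each of $c(F)-1$ edges. The result is connected and Eulerian, so it yields a tour of length at most $n+2c(F)-2$.

Lemma~\ref{lem:final} in Section~\ref{sec:alg} shows that our algorithm finds a 2-factor with at most $\max\{1,n/10\}$ cycles. Since every tour has length at least $n$, we obtain our main result.

\begin{theorem}\label{thm:main}
Given a connected simple cubic bipartite graph with $n$ nodes, we can find in polynomial time a 2-factor with at most $\max\{1,\lfloor n/10\rfloor\}$ cycles and, if $n\ge10$, a tour of length at most $n+2\lfloor n/10\rfloor-2$. In particular, the graph-TSP on these graphs has a $\frac65$-approximation algorithm.
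\end{theorem}

We first remove all 4-cycles, at the price of allowing parallel edges. A \emph{digon} is a pair of parallel edges. For a connected cubic bipartite multigraph $G$ with $n\ge4$ nodes and $\delta$ digons, let
\[
\sigma(G)=n+4\delta .
\]
The second contraction in the following proof is the one used in~\cite{KR,vZ}.

\begin{lemma}\label{lem:four}
Let $G$ be a connected cubic bipartite multigraph with $n\ge 4$ nodes. If $n\le 6$, then $G$ has a Hamilton cycle. If $n\ge8$ and $G$ has a 4-cycle, then we can construct a connected cubic bipartite multigraph $G'$ with $n-2$ or $n-4$ nodes and $\sigma(G')\le\sigma(G)$, such that every 2-factor of $G'$ can be converted into a 2-factor of $G$ with no more cycles.
\end{lemma}
\begin{proof}
Partition $E$ into three perfect matchings. If $n\le6$ and none of their complements is a Hamilton cycle, then each complement contains a digon. So $G$ is a ring of three digons, which has a Hamilton cycle.

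Now let $n\ge8$, and let $(v_1,v_2,v_3,v_4)$ be a 4-cycle. Suppose that two opposite nodes, say $v_1$ and $v_3$, have a third common neighbor $v_5$. The five nodes induce a $K_{2,3}$, with one edge leaving at each of $v_2,v_4,v_5$. Contract them to a single node. This removes four nodes and creates at most one digon. Any two of $v_2,v_4,v_5$ are the ends of a Hamilton path of the $K_{2,3}$, so 2-factors can be converted as required.

Otherwise, delete the four edges of the cycle, identify $v_1$ with $v_3$ and $v_2$ with $v_4$, and join the two new nodes by a new edge $e$. A new digon can only join the two new nodes, and then it replaces a digon of $G$. Consider a 2-factor of $G'$. If it contains $e$, replace $e$ by the appropriate path of length three in the 4-cycle. If it does not, then in $G$ its edges form cycles and two paths with ends $v_1,\dots,v_4$. One of the two perfect matchings of the 4-cycle joins these paths into a single cycle.
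\end{proof}

In Sections~\ref{sec:local}--\ref{sec:roots}, $G$ is a connected cubic bipartite multigraph with $n\ge8$ nodes and no 4-cycle. Our goal is a 2-factor with at most $\sigma(G)/10$ cycles.

\subsection{Local Improvement of Two 2-Factors}\label{sec:local}

Let $F$ be a 2-factor, and let $Z$ be an \emph{$F$-alternating} cycle, that is, a cycle whose edges are alternately in $F$ and not in $F$. Write $e^-$ for the white end and $e^+$ for the black end of an edge $e$. We orient $Z$ so that its $F$-edges run from white to black, and we list them in order as $e_0,\dots,e_{k-1}$, with indices modulo $k$. The other edges of $Z$ are its \emph{links}; they run from $e_i^+$ to $e_{i+1}^-$.

For a cycle $X$ of $F$, let $m(X)$ be the number of edges $e_i$ on $X$. Let $p$ be the number of cycles with $m(X)>0$. Removing the edges $e_i$ cuts these cycles into $k$ paths, and the links reassemble the paths into $p'$ \emph{new cycles} of the 2-factor $F\triangle E(Z)$. Define
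\[
\gain(Z)=p-p',\qquad \eps(Z)=k+1-p-p',\qquad \varphi(Z)=2p-k=\sum_{X:\,m(X)>0}\bigl(2-m(X)\bigr),
\]
so that
\begin{equation}\label{eq:gain}
\gain(Z)=\varphi(Z)+\eps(Z)-1 .
\end{equation}
We call $Z$ \emph{clean} if none of its links has both ends on the same cycle of $F$. In that case every new cycle contains at least two links. Hence
\begin{equation}\label{eq:clean}
p'\le k/2\quad\text{and}\quad \gain(Z)\ge\varphi(Z)/2\qquad\text{if $Z$ is clean.}
\end{equation}

Two edges $e_a,e_b$ on the same cycle $X$ of $F$ form a \emph{twisted pair} if $Z$ traverses them in opposite directions along $X$. If $Z$ has no twisted pair, we orient each cycle that it meets in agreement with $Z$. We then let $e_{\pi(i)}$ be the first $F$-edge of $Z$ that follows $e_i$ on its cycle of $F$, and put $\rho(i)=\pi(i)-1$. By following paths and links alternately, we see that the new cycles correspond to the cycles of the permutation $\rho$.

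The number $\eps(Z)$ is the Euler genus of a ribbon graph, and the next lemma collects standard properties of the genus. We give direct proofs. For a nonempty set $S\subseteq\{e_0,\dots,e_{k-1}\}$, remove $S$ from $F$, and join the black end of each edge of $S$ to the white end of the next edge of $S$ along $Z$ by an auxiliary edge. If this replaces $p_S$ cycles by $p'_S$ cycles, let $\eps(S)=|S|+1-p_S-p'_S$.

\begin{lemma}\label{lem:eps}
Every $F$-alternating cycle $Z$ has the following properties.
\begin{enumerate}
\item[(a)] $\eps(Z)\ge\eps(S)\ge0$ for every nonempty set $S$ of $F$-edges of $Z$.
\item[(b)] If $Z$ has a twisted pair, then $\eps(Z)\ge1$. If it has none, then $\eps(Z)$ is even.
\item[(c)] Let $e,f,e',f'$ occur in this order on $Z$, with $e,e'$ on one cycle of $F$ and $f,f'$ on another. Then $\eps(Z)\ge2$, unless both pairs are twisted.
\item[(d)] If $Z$ has no twisted pair, and three of its edges lie on one cycle of $F$ in a different cyclic order than on $Z$, then $\eps(Z)\ge2$.
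\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $|S|=1$, then $\eps(S)=0$. If $|S|\ge2$, dropping an edge $e$ from $S$ exchanges the two auxiliary edges at $e$ for $e$ and one auxiliary edge. If $e$ was the only edge of $S$ on its cycle, then $p_S$ decreases by one and $p'_S$ is unchanged. Otherwise $p_S$ is unchanged and $p'_S$ changes by at most one. In neither case does $\eps(S)$ increase.

(b) A twisted pair $S$ has $p_S=p'_S=1$, so $\eps(S)=1$. If there is no twisted pair, then $\rho$ is the product of $\pi$ and a $k$-cycle. Comparing signs gives $k-p'\equiv(k-p)+(k-1)\pmod 2$.

(c) Let $S=\{e,f,e',f'\}$, and suppose that $e,e'$ is not twisted. The two remaining paths of their cycle, together with the auxiliary edges, join $f^-$ to $f^+$ and $f'^-$ to $f'^+$. So $p'_S=1$ and $\eps(S)=2$.

(d) The set $S$ of these three edges has $p_S=p'_S=1$, so $\eps(S)=2$.
\end{proof}

Now let $F_1,F_2$ be 2-factors with $F_1\cup F_2=E$, for instance the complements of two disjoint perfect matchings. The edges of $F_1\cap F_2$ form a perfect matching, and we call them \emph{shared}. A \emph{factor cycle} is a cycle of $F_1$ or of $F_2$. Whenever we discuss a factor cycle $Y$, we let $F$ denote the other 2-factor. Then $Y$ is $F$-alternating, its $F$-edges are its shared edges, and all the notions above apply to it. We write $k(Y)$ for its number of shared edges, which is half its size.

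Every factor cycle is oriented so that its shared edges run from white to black and its links from black to white. Consequently, on any $F$-alternating cycle, two shared edges of a cycle $X$ of $F$ never form a twisted pair, whereas a shared edge and a link of $X$ always do. In particular, $\eps(Y)$ is even.

Replacing $F$ by $F\triangle E(Y)$ preserves $F_1\cup F_2=E$. This is the basic move of~\cite{vZ}; in terms of edge colorings it is a Kempe switch. We call the pair $(F_1,F_2)$ \emph{locally optimal} if $\gain(Y)\le0$ for every factor cycle $Y$, and we fix such a pair from now on.

A \emph{chord} of a factor cycle $Y$ is an edge that joins two nodes of $Y$ that are not consecutive on $Y$. A chord of $Y$ is a link of some cycle of $F$, and we say that $Y$ \emph{hosts} this link. Conversely, a link of a cycle of $F$ with both ends on $Y$ is a chord of $Y$, unless it belongs to a digon.

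\begin{lemma}\label{lem:plane}
Let $Y$ be a factor cycle with $h$ chords that is not a digon. If $\eps(Y)=0$, then $Y$ is not clean and $k(Y)\ge2h+3$.
\end{lemma}
\begin{proof}
Let $k=k(Y)$. Since $p+p'=k+1$ and $p\le p'$, we have $p'>k/2$. By~\eqref{eq:clean}, $Y$ is not clean.

Each chord joins $e_i^+$ to $e_{\pi(i)}^-$ for some $i$. Two chords that lie on different cycles of $F$ cannot cross, by Lemma~\ref{lem:eps}(c). For two chords on the same cycle of $F$, Lemma~\ref{lem:eps}(d) shows that the corresponding forward paths of $Y$ from $e_i^+$ to $e_{\pi(i)}^-$ are disjoint, so these chords do not cross either. The chords therefore divide $Y$ into $h+1$ cycles of total size $2k+2h$. None of these has size two or four, so $2k+2h\ge6(h+1)$.
\end{proof}

\subsection{Charging Along Chords}\label{sec:charge}

We give each factor cycle $Y$ the initial \emph{charge} $k(Y)+\beta(Y)$, where the bonus $\beta(Y)$ comes from the digons. A digon that contains a shared edge is itself a factor cycle, and it gets bonus $4$. Any other digon consists of a link of a cycle of $F_1$ and a link of a cycle of $F_2$, and it contributes $2$ to the bonus of each of these cycles. The total charge is $\sigma(G)$. If we could give charge $5$ to every factor cycle, then $F_1$ or $F_2$ would have at most $\sigma(G)/10$ cycles.

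Call a factor cycle \emph{deficient} if its current charge is at most $4$. Two factor cycles are \emph{neighbors} if they have a shared edge in common. A link of $Y$ hosted by $X$ is \emph{free} if one of the two paths of $X$ between its ends has no interior node on $Y$. For a hosted link from $e_i^+$ to $e_{i+1}^-$, this means that $\pi(i)=i+1$, that is, $\rho(i)=i$.

Initially all factor cycles are \emph{unsettled} and have no children. We apply the following rule as long as possible.

\begin{quote}
\textbf{Payment rule.} Let $Y$ be deficient, and let $\ell$ be a link of $Y$ that is hosted by an unsettled cycle $X$. Suppose that
\begin{enumerate}
\item[(A)] every chord of $Y$ is a link of a child of $Y$, or
\item[(B)] $X$ and $Y$ have four shared edges in common, and $\ell$ is free.
\end{enumerate}
Then $X$ pays $Y$ the amount that raises the charge of $Y$ to $5$. The cycle $Y$ becomes \emph{settled} and a \emph{child} of its \emph{parent} $X$, with \emph{anchor} $\ell$. It has type A if (A) holds, and type B otherwise.
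\end{quote}

A settled cycle makes no further payments, so it keeps charge $5$. A parent, however, may become deficient by paying, and may then be settled in turn.

A neighbor of $Y$ that is not a child of $Y$ is an \emph{outer neighbor} of $Y$. For any neighbor $X$ of $Y$, let $j(X)$ be the number of shared edges common to $X$ and $Y$, and let the \emph{weight} $w(X)$ be $j(X)$ minus the amount that $Y$ has paid to $X$. The cycle $Y$ will be clear from the context. While $Y$ is unsettled, its charge is $\beta(Y)+\sum_X w(X)$.

\begin{lemma}\label{lem:inv}
The payment rule maintains the following properties.
\begin{enumerate}
\item[(1)] If $Y$ is not a digon and has $t$ children and $u$ outer neighbors, then $k(Y)-2t\ge3$ if $\eps(Y)=0$, and $k(Y)-2t\ge 2u+1$ otherwise.
\item[(2)] Every payment is $1$ or $2$. Every factor cycle has charge at least $1$, and at least $3$ if it has an outer neighbor.
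\item[(3)] A cycle with a positive bonus is never deficient.
\item[(4)] A child $X$ of $Y$ has $2\le j(X)\le4$ and $w(X)\ge j(X)-2$. If $j(X)=4$, then $w(X)=3$.
\item[(5)] Every chord of a settled cycle is a link of one of its children or, for type B only, a link of its parent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The anchors of the children are distinct chords of $Y$, so the case $\eps(Y)=0$ follows from Lemma~\ref{lem:plane}. Otherwise $\eps(Y)\ge2$, and local optimality and~\eqref{eq:gain} give $0\ge 2(t+u)-k(Y)+1$.

(2) A factor cycle that is a digon has no chords, so it keeps charge $5$. Suppose that all payments so far were at most $2$. Then any other unsettled cycle $Y$ has charge at least $\beta(Y)+k(Y)-2t$, and (1) gives the two lower bounds. The next cycle to be paid has its future parent as an outer neighbor, so it receives at most $2$.

(3) It remains to consider two cycles that each contain one edge of the same digon. They are neighbors. As long as neither is settled, each is an outer neighbor of the other, and by (1) both have charge at least $2+3$. So neither can be the first to become deficient.

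(4) The ends of the anchor lie on two different shared edges, so $j(X)\ge2$, and $w(X)\ge j(X)-2\ge0$ by (2). Since all weights are nonnegative, the charge of $X$ just before it was settled was at least $j(X)$. Hence $j(X)\le4$, and $X$ received only $1$ if $j(X)=4$.

(5) For type A this is condition (A). When a cycle of type B is settled, its parent has weight $4$. All its other neighbors then have weight $0$, so they are its children.
\end{proof}

\subsection{Cycles That Remain Deficient}\label{sec:roots}

A \emph{root} is a cycle that is still deficient when the payment rule no longer applies. In this subsection we fix a root $Y$, and show how to reduce the number of cycles of the other 2-factor $F$ by changing only edges between nodes of $Y$. The weights of the neighbors of $Y$ are nonnegative and sum to at most $4$. By Lemma~\ref{lem:inv}(3), no link of $Y$ belongs to a digon, so a link of $Y$ with both ends on one cycle of $F$ is hosted by that cycle.

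\begin{lemma}\label{lem:root}
A cycle that hosts a link of $Y$ is either an unsettled outer neighbor, of weight at least $2$, or a child of type B, of weight $3$. Moreover, $Y$ has at most one outer neighbor.
\end{lemma}
\begin{proof}
A host has at least two shared edges in common with $Y$. Since $Y$ is nobody's child, the first statement follows from Lemma~\ref{lem:inv}(4) and (5).

Suppose that $Y$ has two or more outer neighbors. Then it has no child of type B, since the weights sum to at most $4$. Let $Y$ have $t$ children and $h$ chords. As $k(Y)-2t\le4$, Lemma~\ref{lem:inv}(1) gives $\eps(Y)=0$. By Lemma~\ref{lem:plane} we have $4\ge 3+2(h-t)$, so every chord is an anchor and (A) holds. By the same lemma some link of $Y$ has a host, and this host is unsettled. So the payment rule applies to $Y$, a contradiction.
\end{proof}

Let $q$ be a chord of $Y$ that lies on the neighbor $X$. The \emph{segment} of $q$ is the forward path of $Y$ from $q^-$ to $q^+$. Its first and last edges are two different shared edges of $X$. An \emph{inner cycle} of $Y$ is obtained from $Y$ by replacing zero or more node-disjoint segments by their chords. We write $Y_q$ for the inner cycle in which only the segment of $q$ is replaced. An inner cycle is $F$-alternating and its links are links of $Y$. It is neither a digon nor a 4-cycle, so it has at least three $F$-edges.

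Let $Z$ be an inner cycle. A shared edge of $Y$ is \emph{skipped} if neither of its ends is on $Z$. A chord on $Z$ contains one end of each of two shared edges, whose other ends are not on $Z$. Therefore every neighbor $X$ satisfies
\begin{equation}\label{eq:count}
j(X)=m(X)+\#\{\text{chords of $Y$ on both $X$ and $Z$}\}+\#\{\text{skipped edges of $X$}\}.
\end{equation}

We call $Z$ \emph{reduced} if no chord of $Y$ joins two different $F$-edges of $Z$. If a chord $q$ does so, we can replace the forward path of $Z$ from $q^-$ to $q^+$ by $q$. Repeating this gives a reduced inner cycle that uses only nodes and links of $Z$, and that is therefore clean if $Z$ is. A reduced inner cycle cannot contain all shared edges common to $Y$ and a child $X$, because the anchor joins two of them. So $m(X)\le j(X)-1$ for every child. With Lemma~\ref{lem:inv}(4), we get for every reduced inner cycle and every neighbor $X$:
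\begin{equation}\label{eq:red}
\begin{aligned}
m(X)\ge2&\ \Longrightarrow\ w(X)\ge1,\text{ with equality only if $X$ is a child with $j(X)=3$};\\
m(X)\ge3&\ \Longrightarrow\ w(X)\ge3 .
\end{aligned}
\end{equation}

The next lemma allows for earlier changes to $F$, because we will apply it to many roots in succession.

\begin{lemma}\label{lem:clean}
Suppose that $Y$ has a clean inner cycle. Let $F'$ be a 2-factor that has the same edges as $F$ at every node of $Y$. Suppose that every neighbor of $Y$ is a cycle of $F'$, except possibly an outer neighbor $X$ with $j(X)\le2$. Then there is a 2-factor with fewer cycles than $F'$ that differs from $F'$ only in edges with both ends on $Y$.
\end{lemma}
\begin{proof}
We work with the cycles of $F'$ throughout. If the outer neighbor is not a cycle of $F'$, we replace it by the one or two cycles of $F'$ that contain its shared edges on $Y$. We regard these as outer neighbors, with $j$ and $w$ equal to the number of those edges that they contain, and call them \emph{altered}. Nodes of $Y$ on different cycles of $F$ are on different cycles of $F'$, so clean inner cycles stay clean. The weights still sum to at most $4$, and \eqref{eq:count} and~\eqref{eq:red} still hold.

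Let $Z$ be a clean reduced inner cycle with $F'$-edges $e_0,\dots,e_{k-1}$. We are done if $\gain(Z)>0$, so assume that $\gain(Z)\le0$. We will show that switching along $Z$ costs nothing and makes a second, improving switch possible. Call a neighbor \emph{absent}, \emph{single}, \emph{double} or \emph{heavy} if its value of $m$ is $0$, $1$, $2$ or at least $3$, respectively.

\begin{claim}\label{cl:one}
We have $\varphi(Z)=\gain(Z)=0$. Every new cycle consists of two links and two paths from different cycles of $F'$. At least two neighbors are double or heavy, and each such neighbor contains a twisted pair.
\end{claim}
\begin{claimproof}
By~\eqref{eq:clean}, $\varphi(Z)\le0$. If no neighbor is heavy, then $\varphi(Z)$ is the number of single neighbors, so $\varphi(Z)=0$ and there are none. Suppose that a neighbor $H$ is heavy. By~\eqref{eq:red}, no other neighbor is heavy and at most one is double. Since $Z$ is clean, at least $m(H)$ of its $F'$-edges are not on $H$, so at least $m(H)-2$ neighbors are single. Thus again $\varphi(Z)=0$. Equality forces that there is a double neighbor $D$, and that every second $F'$-edge of $Z$ is on $H$.

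In both cases $k/2=p\le p'\le k/2$. So $\gain(Z)=0$ and $\eps(Z)=1$, and every new cycle has exactly two links. Its two paths come from different cycles because $Z$ is clean.

If $H$ is heavy, then the two edges of $D$ separate two edges of $H$ along $Z$, and both pairs are twisted by Lemma~\ref{lem:eps}(c). If no neighbor is heavy, then all neighbors that meet $Z$ are double, and there are at least two of them since $k\ge3$. As $\eps(Z)$ is odd, some pair $e_a,e_b$ is twisted. One of the two paths of its cycle joins $e_a^+$ to $e_b^+$. The other path of the same new cycle then joins $e_{a+1}^-$ to $e_{b+1}^-$, so $e_{a+1},e_{b+1}$ is also a twisted pair. Continuing around $Z$, we find a twisted pair on every double neighbor.
\end{claimproof}

Two shared edges of an unaltered neighbor are not twisted. Hence each unaltered double or heavy neighbor contributes a chord of $Y$ to $Z$. Call these chords \emph{useful}. By~\eqref{eq:count}, a double neighbor with $j\le3$ has no skipped edge, whether it is altered or not.

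\begin{claim}\label{cl:two}
There is a useful chord $q$ such that all skipped edges in its segment lie on absent neighbors, and one of the following holds:
\begin{enumerate}
\item[(i)] every absent neighbor has at most two edges in the segment;
\item[(ii)] one absent neighbor has three edges in the segment, the others have at most two, and no link of $Y$ has both ends on one cycle of $F'$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Suppose first that some neighbor $W$ has $w(W)\ge3$. By Claim~\ref{cl:one} and~\eqref{eq:red}, the double or heavy neighbors are exactly $W$ and a double child with $j=3$. All other neighbors have weight $0$, and so they have $j=2$. As $W$ is unaltered, there are at least two useful chords. If $W$ is double, then no neighbor is single, and $W$ has at most one skipped edge by~\eqref{eq:count}. If $W$ is heavy, then~\eqref{eq:count} and $j(W)\le4$ show that $m(W)=3$ and that $W$ has no skipped edge. Since $\varphi(Z)=0$, there is then exactly one single neighbor, and it has at most one skipped edge. In either case, at most one skipped edge lies on a neighbor that is not absent. The segment of one of the useful chords avoids it, and (i) holds.

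Suppose now that all weights are at most $2$. Then no child has type B, every neighbor has $j\le3$, and those with $j=3$ are children of positive weight. No neighbor is heavy, so all neighbors are double or absent, and all skipped edges lie on absent neighbors. At most one double neighbor is altered, so a useful chord exists. If no absent neighbor has $j=3$, then (i) holds.

So assume that some absent neighbor has $j=3$. The absent neighbors have total weight at most $2$. Hence an outer neighbor with $j=2$, if there is one, is double. Both of its shared edges on $Y$ are then on $Z$, and no link joins them because $Z$ is clean. By Lemma~\ref{lem:root}, no link of $Y$ has both ends on one cycle of $F'$. If only one absent neighbor has $j=3$, then any useful chord satisfies (i) or (ii). Otherwise exactly two absent neighbors have $j=3$, and there are two double neighbors, each of weight $1$. These are children, so there are two useful chords. Their segments are disjoint, so one of them satisfies (i) or (ii).
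\end{claimproof}

Let $F''=F'\triangle E(Z)$, so that $c(F'')=c(F')$. The chord $q$ and its segment form an $F''$-alternating cycle $Z'$, which has $q$ as a link. The first and last edges of the segment are the two edges of $F'$ adjacent to $q$. Since the cycle of $F'$ through $q$ is double or heavy, they lie on different paths of that cycle. By Claim~\ref{cl:one} they lie on different new cycles. All other $F''$-edges of $Z'$ lie on absent neighbors, which are also cycles of $F''$. So each of the two new cycles contributes $1$ to $\varphi(Z')$.

In case (i) we get $\varphi(Z')\ge2$, and $\gain(Z')>0$ by~\eqref{eq:gain} and Lemma~\ref{lem:eps}(a). In case (ii) we get $\varphi(Z')\ge1$ and $Z'$ is clean, so $\gain(Z')>0$ by~\eqref{eq:clean}. Thus $F''\triangle E(Z')$ is the required 2-factor.
\end{proof}

\begin{lemma}\label{lem:unclean}
Suppose that $Y$ has no clean inner cycle. Then $Y$ has an outer neighbor $X$ with $j(X)\ge3$, and some inner cycle of $Y$ has positive gain with respect to $F$.
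\end{lemma}
\begin{proof}
Suppose that $Y$ has a child of type B, with anchor $q$. Since $q$ is free, this child meets $Y_q$ only in the ends of $q$, so it hosts no link of $Y_q$. The other neighbors have weight at most $1$, and they host no links by Lemma~\ref{lem:root}. So $Y_q$ is clean, a contradiction.

Hence $Y$ has no child of type B. Since $Y$ itself is not clean, it has an unsettled outer neighbor $X$ that hosts a link $\ell$ of $Y$, and no other cycle hosts a link of $Y$. The payment rule does not apply, so (A) fails, and some chord $q$ of $Y$ is a link of $X$. If $j(X)=2$, then $\ell$ and $q$ join the same two shared edges, and they lie in a digon or a 4-cycle. So $j(X)\in\{3,4\}$.

\emph{Case 1: $j(X)=3$.} Shorten $Y_q$ to a reduced inner cycle $Z$. The only edges of $X$ with both ends on $Y_q$ are $q$ and possibly one shared edge. Since $Z$ is not clean, it contains both, and they are consecutive $F$-edges of $Z$. They form a twisted pair, so $\eps(Z)\ge1$. By~\eqref{eq:red}, no neighbor is heavy, and at most one neighbor other than $X$ is double. If no neighbor were single, then $Z$ would have exactly two further $F$-edges. These would be consecutive and on the same child, which would then host a link. So $\varphi(Z)\ge1$, and $\gain(Z)\ge1$ by~\eqref{eq:gain}.

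\emph{Case 2: $j(X)=4$.} The other neighbors are children with $j=2$; say there are $t$ of them. For the alternating cycle $Y$ we have $k=2t+4$ and $p=t+1$. Since (B) fails, $\rho$ has no fixed point, so $p'\le t+2$. Also $p'\ge p$, and $\eps(Y)=t+4-p'$ is even. Therefore $p'=t+2$, and all cycles of $\rho$ have length two.

Number the shared edges of $Y$ so that $\ell$ joins $e_0^+$ to $e_1^-$, and let $b=\rho(0)\neq0$. Then $\pi(0)=b+1$ and $\pi(b)=1$, so $e_0,e_1,e_b,e_{b+1}$ all lie on $X$. Since $\pi$ permutes the four indices belonging to $X$ cyclically, we have $2\le b\le k-2$, and $\pi$ acts on them as
\[
0\mapsto b+1\mapsto b\mapsto 1\mapsto 0 .
\]
The chord $q$ joins $e_i^+$ to $e_{\pi(i)}^-$ for one of these indices $i$. The choices $i=1$ and $i=b+1$ give 4-cycles, and the other two are symmetric. So we may assume that $q$ joins $e_0^+$ to $e_{b+1}^-$. The $F$-edges of $Y_q$ are then $q,e_1,\dots,e_b$.

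Let $S=\{q,e_1,e_b\}$. Removing $S$ from $X$ leaves paths from $e_{b+1}^-$ to $e_b^-$, from $e_b^+$ to $e_1^-$, and from $e_1^+$ to $e_0^+$. The auxiliary edges $\{e_0^+,e_1^-\}$, $\{e_1^+,e_b^-\}$ and $\{e_b^+,e_{b+1}^-\}$ join them into one cycle. Hence $\eps(Y_q)\ge\eps(S)=2$.

Finally, $\rho(1)=k-1$ implies $\rho(k-1)=1$, that is, $\pi(k-1)=2$. So $e_{k-1}$ and $e_2$ lie on the same neighbor. If this were $X$, we would have $b=2$ and $k=4$, and $q$ would lie in a 4-cycle. So it is a child, and exactly one of its edges, namely $e_2$, is on $Y_q$. This child contributes $1$ to $\varphi(Y_q)$, the cycle $X$ contributes $-1$, and no other contribution is negative. By~\eqref{eq:gain}, $\gain(Y_q)\ge1$.
\end{proof}

Both lemmas are constructive. To look for a clean inner cycle, fix a link of $Y$ and go once around $Y$ from it, using shared edges, chords in place of their segments, and only links that have no host. This is a path problem in an acyclic digraph. The remaining steps of the proofs require trying only linearly many switches. We refer to the resulting change of the other 2-factor as \emph{improving at $Y$}.

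\subsection{A 2-Factor with Average Cycle Size 10}\label{sec:alg}

Algorithm~\ref{alg} puts the pieces together. It distinguishes three kinds of roots. A root is \emph{closed} if it has no outer neighbor. A root with outer neighbor $X$ is \emph{wide} if $j(X)\ge3$, and \emph{narrow} if $j(X)\le2$. Roots, children and neighbors always refer to the locally optimal pair $(F_1,F_2)$. The improvements are made to copies $F_1',F_2'$, and improving at a root in $F_i$ changes $F'_{3-i}$.

\begin{algorithm}[ht]
\caption{Finding a 2-Factor with Few Cycles}\label{alg}
While $G$ has at least 8 nodes and a 4-cycle, contract it as in Lemma~\ref{lem:four}.\;
If at most 6 nodes remain, find a Hamilton cycle, undo the contractions and return the result.\;
Let $F_1,F_2$ be the complements of two disjoint perfect matchings.\;
\While{a cycle $Y$ of some $F_i$ has $\gain(Y)>0$}{
$F_{3-i}\leftarrow F_{3-i}\triangle E(Y)$.\;
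}
Assign the charges and apply the payment rule as long as possible.\;
$F_1'\leftarrow F_1$, $F_2'\leftarrow F_2$.\;
Improve at every closed root.\;
For each cycle that is the outer neighbor of at least one wide root, improve at one of these roots.\;
\ForEach{narrow root $Y$}{
Improve at $Y$ if all its children are still cycles of the copy of their 2-factor.\;
}
Choose whichever of $F_1',F_2'$ has fewer cycles, undo the contractions and return the result.\;
\end{algorithm}

\begin{lemma}\label{lem:final}
Given a connected simple cubic bipartite graph with $n$ nodes, Algorithm~\ref{alg} runs in polynomial time and finds a 2-factor with at most $\max\{1,n/10\}$ cycles.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:four}, the contracted multigraph $G$ has $\sigma(G)\le n$, and we may assume that it has at least 8 nodes and no 4-cycle. Each switch in the local search decreases $c(F_1)+c(F_2)$, and each payment settles a cycle. So the running time is polynomial.

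We check that the improvements can be made. An improvement at a root $Y$ changes only edges between nodes of $Y$. It does not affect the edges at any other root in the same 2-factor, and the only original cycles that it can destroy are neighbors of $Y$.

The outer neighbor $X$ of a wide root is unsettled. Otherwise, when $X$ was settled, this root and the parent of $X$ would have been distinct outer neighbors of $X$ of total weight at least $3+2$. So $X$ is nobody's child. It follows that the closed roots and the selected wide roots have pairwise disjoint sets of neighbors. When such a root is processed, all its neighbors are intact, and Lemma~\ref{lem:clean} or Lemma~\ref{lem:unclean} gives an improvement. These improvements also leave all children of narrow roots intact.

By Lemma~\ref{lem:unclean}, every narrow root has a clean inner cycle. So Lemma~\ref{lem:clean} gives an improvement whenever its children are intact. If a narrow root is passed over, then one of its children is the outer neighbor of a narrow root at which we improved earlier. Each root has at most one outer neighbor, and each child has one parent. Hence each improvement at a narrow root causes at most one other narrow root to be passed over.

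Let $I$ be the number of improvements, and add $5$ units of charge for each of them. We claim that every factor cycle can now be given charge at least $5$. Only the roots have less. By Lemma~\ref{lem:inv}(2), a closed root needs at most $4$ units, and any other root needs at most $2$.
\begin{itemize}
\item The improvement at a closed root pays for that root.
\item An improvement at a narrow root pays for that root and for the one, if any, that it causes to be passed over.
\item Let $X$ be the outer neighbor of $s\ge1$ wide roots. They need at most $2s$ units in total, and the improvement at one of them supplies $5$. If $s\ge3$, then $X$ supplies the remaining $2s-5$. Its charge is at least $3s$, so it keeps at least $5$.
\end{itemize}
Therefore $5\bigl(c(F_1)+c(F_2)\bigr)\le\sigma(G)+5I$, and
\[
c(F_1')+c(F_2')\le c(F_1)+c(F_2)-I\le\frac{\sigma(G)}5\le\frac n5 .
\]
So one of $F_1',F_2'$ has at most $n/10$ cycles, and undoing the contractions does not increase this number.
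\end{proof}

\section{Tightness of the Bound}\label{sec:tight}

The following examples use the recursive construction of Lukot'ka and Maz\'ak~\cite{LM}. We only allow parts of unequal size and close up the graph differently, in order to get the exact value for every $n$. We use the following formula of Dvo\v{r}\'ak, Kr\'al' and Mohar~\cite{DKM}. Let $H$ be a spanning subgraph in which all degrees are $0$ or $2$, and let each cycle of $H$ cost $2$ and each isolated node cost $1$. Then the shortest tour of a connected subcubic graph with $n$ nodes has length $n-2$ plus the minimum cost of such a subgraph $H$.

\begin{theorem}\label{thm:tight}
For every even $n\ge10$, there is a connected simple cubic bipartite graph with $n$ nodes whose shortest tour has length exactly $n+2\lfloor n/10\rfloor-2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, we only need the lower bound. For $n\le18$ the bound is $n$, and any connected simple cubic bipartite graph will do. So write $n=20+10i+2s$, where $i\ge0$ and $0\le s\le4$.

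A \emph{piece} is a connected simple bipartite graph in which one black and one white node, the \emph{terminals}, have degree two, and all other nodes have degree three. From two pieces $B,B'$ we form the piece $B*B'$ by adding one node adjacent to both white terminals and one node adjacent to both black terminals. From a piece $B$ we form the piece $B^\circ$ by adding two adjacent nodes and joining them to different terminals of $B$. Let $B_0$ be $K_{3,3}$ minus an edge, and let $B_{r+1}=(B_r*B_0)^\circ$. Then $B_r$ has $10r+6$ nodes. Let $B'$ be the piece with $6+2s$ nodes obtained by applying the operation $\circ$ to $B_0$ a total of $s$ times. Our graph consists of disjoint copies of $B_i$, $B_0$ and $B'$ and two \emph{hubs}, one adjacent to the three white terminals and one to the three black terminals. It has $n$ nodes.

Fix a spanning subgraph $H$ with all degrees $0$ or $2$. Each piece used in the construction is attached to the rest of the graph by two edges, and $H$ contains both or neither. In the first case we call the piece \emph{traversed}. The cost of a piece is the total cost of the components of $H$ that it contains. A piece that is not traversed has cost at least $2$.

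We show by induction that $B_r$ has cost at least $2r$, and at least $2r+2$ if it is not traversed. This holds for $r=0$. If one of the two parts of $B_r*B_0$ is not traversed, then $B_r*B_0$ has cost at least $2r+2$. If both are traversed, then $B_r*B_0$ contains a cycle of $H$ through its two terminals, and the same bound holds. So $B_{r+1}$ has cost at least $2r+2$. If $B_{r+1}$ is not traversed, then the components containing its two terminals add at least $2$ more.

The hubs have degree at most two in $H$, so one of $B_i,B_0,B'$ is not traversed, and together these pieces cost at least $2i+2$. The components containing the hubs add at least $2$. Thus $H$ costs at least $2i+4=2\lfloor n/10\rfloor$, as required.
\end{proof}

\end{document}
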